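\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tr}{\mathrm{Tr}}
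\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{Unstable Representation Homology and Level--Rank Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Ramadoss identified the invariant representation homology of a graded algebra, in the limit $n\to\infty$, with the symmetric algebra of its cyclic homology. We describe what happens at finite $n$. We construct a free resolution of the algebra of invariants of $n\times n$ matrices over the polynomial algebra of traces. Its $r$-th term is built from invariants of $r\times r$ matrices. For any graded DG algebra $B$, this gives a spectral sequence converging to $\Ho_\bullet(B[x],n)^{\GL}$, whose $r$-th column is the stable homology tensored with the homology of a dual of the Chevalley--Eilenberg complex of $\gl_r(B[\theta])$. This is a finite rank form of Koszul duality, and its Euler characteristic is the giant graviton expansion of Gaiotto and Lee. As an application, we show that for polynomial superalgebras, in any fixed degree in the other variables, the derived Procesi theorem holds up to degree $2n-O(1)$ in $x$, and that the factor $2$ is optimal. In particular, for every $n\ge16$, the one-loop BPS spectrum of $\mathcal N=4$ Yang--Mills theory with gauge group $U(n)$ contains a fortuitous state of energy $2n+7$.
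\end{abstract}

\maketitle

\section{Introduction}

Every polynomial invariant of a tuple of complex $n\times n$ matrices is a polynomial in traces of words, and every relation among these traces follows from the Cayley--Hamilton identity. These theorems of Procesi \cite{P} and Razmyslov \cite{Ra} give the first two steps of a free resolution of the algebra of invariants over the polynomial algebra of traces.

Representation homology leads one to the remaining steps. For an augmented algebra $A$, the derived characters of \cite{BKR} define an algebra map
\begin{equation}\label{trace}
\bL\Tr_n(A):\ \bL[\rHC_\bullet(A)]\to \Ho_\bullet(A,n)^{\GL}.
\end{equation}
The \emph{derived Procesi theorem} is the assertion that \eqref{trace} is onto. Berest and Ramadoss \cite{BR} showed that \eqref{trace} becomes an isomorphism in a suitable limit $n\to\infty$, and that this limit is Koszul dual to the Chevalley--Eilenberg complex of $\gl_\infty(A)$. They also showed that surjectivity can fail at finite $n$. Two problems remained (see \cite[Sections 5 and 7]{BR}):
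\begin{gather}
\textit{What are the obstructions at finite $n$, and where do they begin?}\label{q1}\\
\textit{Does a Koszul duality with $\gl_r(A)$ survive at finite rank?}\label{q2}
\end{gather}

Even for polynomial superalgebras the behaviour of \eqref{trace} is subtle. With one even and one odd variable it is governed by the strong Macdonald theorem \cite{FGT}, and with two even variables by the derived Harish-Chandra isomorphism \cite{BFPRW,LNY}. For two even variables and one odd variable, a vertex algebra analogue of surjectivity is given in \cite{He}. With three even and two odd variables, $\Ho_\bullet(A,n)^{\GL}$ is the space of one-loop $\frac1{16}$-BPS states of $\mathcal N=4$ Yang--Mills theory \cite{CY}. Here \eqref{trace} is not onto. The missing classes are called \emph{fortuitous} and are regarded as black hole microstates \cite{CL2}. They were discovered for $n=2$ in \cite{CL1,CKLP,CKLLP} and for other small $n$ in \cite{CCKLL,dMK}; see \cite{Ta} for orthogonal groups. Black holes have energy of order $n^2$ (\emph{cf.} \cite[Section 1]{CLW}), and it is natural to ask whether the obstructions begin only at that scale.

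In this paper we address \eqref{q1} and \eqref{q2} for an arbitrary graded DG algebra $B$. It is convenient to adjoin a central variable and study $A=B[x]$. Nothing is lost, because the representation homology of $B$ is the part of degree zero in $x$. We proceed in three steps.

First, we resolve the algebra of invariants of $n\times n$ matrices by an explicit complex of Laurent series, whose differential is a residue against the characteristic polynomial (Theorem~\ref{resol}).

Second, we show that the $r$-th term of this complex is a free module over the algebra of traces. Its generators are dual to the invariants of $r\times r$ matrices, and the pairing is a determinant (Proposition~\ref{free}). Thus all higher syzygies of Procesi's theorem are again described by matrix invariants.

Third, we compute the homology of each term. Let $\theta$ be an odd variable, and let $\cD_r(B)$ be the dual, over $\C[\gl_r]^{\GL_r}$, of the relative Chevalley--Eilenberg complex of $\gl_r(B[\theta])$. Our main result (Theorem~\ref{main}) is a spectral sequence
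\begin{equation}\label{ss}
E^1_{r,\bullet}=\bL[\rHC_\bullet(B[x])]\otimes \Ho_\bullet[\cD_r(B)]\ \Longrightarrow\ \Ho_{r+\bullet}(B[x],n)^{\GL},\qquad r\ge 0 .
\end{equation}
The first page depends on $n$ only through a shift of the degree in $x$ by $rn+\binom{r+1}2$. The column $r=0$ is the stable homology of \cite{BR}, and its edge map is \eqref{trace}. The remaining columns account for all relations among derived characters and all classes that they miss. The rank $n$ on one side appears on the other side as a power of the determinant, so we call \eqref{ss} a level--rank duality.

We give two applications. The Euler characteristic of \eqref{ss} is the giant graviton expansion (Corollary~\ref{euler}). The second application concerns $A=B[x]$ with $B$ a polynomial superalgebra. We prove that \eqref{trace} is onto in degree $N$ in $x$ and degree $D$ in the other variables whenever
\begin{equation}\label{range}
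N+2D\le 2n+1
\end{equation}
(Theorem~\ref{onto}). For fixed $D$ this is about twice the stable range. The factor $2$ cannot be improved. If $B$ has at least four even or at least two odd variables and $n\ge16$, then \eqref{trace} is not onto for
\begin{equation}\label{fail}
N=2n-3,\qquad D=8
\end{equation}
(Theorem~\ref{notonto}). For example, the derived Procesi theorem fails in $\Ho_4(\C[x_1,\dots,x_5],n)^{\GL}$ for all $n\ge16$. In $\mathcal N=4$ Yang--Mills theory, fortuitous states therefore begin at energies of order $n$, far below $n^2$.

Several ideas used here are due to others. The numerical expansion was found by Gaiotto and Lee \cite{GL}; see also Imamura \cite{Im}, and Murthy \cite{Mu} for a different expansion. J.~H.~Lee \cite{Le} proposed that such expansions come from free resolutions over the stable algebra, and Theorem~\ref{main} realizes this proposal. Determinantal pairings between two representation spaces appear in \cite{DW} and \cite{GL}. Beyond classical invariant theory, our proofs use two published results: Kato's theorem on the algebra $\C[x_1,\dots,x_d]\rtimes\fS_d$ and, for \eqref{fail} only, the existence of the first fortuitous class of $\sll_2$. Both are stated precisely below.

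Section~\ref{prelim} fixes notation and defines $\cD_r(B)$. Section~\ref{syz} constructs the resolution, Section~\ref{dual} proves the duality, and Section~\ref{obs} proves \eqref{range} and \eqref{fail}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
We work over $\C$. Differentials have degree $-1$, the Koszul sign rule is in force, and $\bL(E)$ is the graded symmetric algebra of $E$. Our complexes carry two further gradings, the \emph{weight} and the \emph{$x$-degree}. Both are preserved by differentials and neither affects signs.

An \emph{even element} $w$ of a graded space $E$ means an even element of $E\otimes\Gamma$, for an arbitrary graded commutative algebra $\Gamma$. The \emph{values} of a homogeneous polynomial expression in $w$ are the values of its full polarization on homogeneous elements of $E$.

\subsection{Traces}\label{traces}
Let $R=\C\langle x,V\rangle$ be a free DG algebra with $dx=0$. The generator $x$ has homological degree $0$, weight $0$ and $x$-degree $1$. The space $V$ lies in positive weights and non-negative $x$-degrees, and is finite-dimensional in each weight. Let $I$ be the ideal generated by $V$, and let $W\subset I$ be spanned by the words that begin and end with a letter of $V$. Thus $I=\C[x]\otimes W\otimes\C[x]$.

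Let $R_n$ be the DG algebra of polynomials in the entries of generic $n\times n$ matrices, one for each generator of $R$, and put $C_n=R_n^{\GL_n}$. We write $X$ for the matrix of $x$, and set
$$p_n(s)=\det(s-X)\in C_n[s].$$
Let $C=\bL[\bar R/[\bar R,\bar R]]$ be the algebra of formal traces, where $\bar R$ is the augmentation ideal. Evaluation of traces is a surjective DG algebra map $\pi_n:C\to C_n$ \cite[Section 3]{BR}. If $R$ is a resolution of $A$, then $\pi_n$ induces \eqref{trace} on homology \cite{BKR,BR}.

For an even element $w\in\bar R$, define $e_j(w)\in C$ by
$$\sum_{j\ge0}t^je_j(w)=\det(1+tw):=\exp\tr\log(1+tw),$$
and put $e_j=e_j(x)$. Then
$$C=P\otimes T,\qquad P=\C[e_1,e_2,\dots],\qquad T=\bL\bigl[I/[R,I]\bigr],$$
and the differential vanishes on $P$. We use the same definition of $\det(1+w)$ for matrices $w$ with entries in $I$.

\subsection{The algebra $B[x]$}\label{Bx}
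By a \emph{graded DG algebra} we mean a non-negatively graded DG algebra $B=\C\oplus\bar B$, with $\bar B$ in positive weights and finite-dimensional in each weight. We give it $x$-degree $0$. Its minimal free resolution is again of this kind.

Suppose that $B=\C\langle V_0\rangle$ is minimal and free. Put $V=V_0\oplus\psi V_0$, where $\psi V_0$ is a copy of $V_0[1]$ in $x$-degree $1$. Extend $\psi$ to a derivation $B\to R=\C\langle x,V\rangle$, and define the differential on $\psi V_0$ so that
\begin{equation}\label{psi}
d\psi(b)+\psi(db)=[x,b],\qquad b\in B .
\end{equation}
The map $R\to B[x]$ that kills $\psi V_0$ is a quasi-isomorphism. Indeed, filtering by the number of letters from $V$ reduces this to the case $dV_0=0$, where $R$ is the minimal resolution of the Koszul algebra $\C\langle V_0\rangle\otimes\C[x]$.

\subsection{The dual complex}\label{dualcx}
Fix $r\ge0$. Let $Y$ be the generic $r\times r$ matrix, with eigenvalues $s_1,\dots,s_r$ of $x$-degree $1$, and put
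$$\cO=\C[\gl_r],\qquad Z=\cO^{\GL_r}=\C[s_1,\dots,s_r]^{\fS_r}.$$
For a finite-dimensional $\GL_r$-module $U$ and $M=\cO\otimes U$, set
$$\DD(M)=\Hom_Z\bigl(\Hom_\cO(M,\cO)^{\GL_r},\,Z\bigr).$$
This is a free $Z$-module by Kostant's theorem \cite{Ko}. The construction is covariant and additive for equivariant $\cO$-linear maps, and we extend it to infinite-dimensional $U$ by direct limits. For a graded space $E$, put
$$M_E=\cO\otimes\Mat_r(E),\qquad \DD^m_r(E)=\DD(\bL^m_\cO M_E),\qquad \DD_r(E)=\bigoplus_{m\ge0}\DD_r^m(E).$$
An element of $\DD^m_r(E)$ is a $Z$-linear functional on invariant polynomials $F(Y,w)$ that are homogeneous of degree $m$ in an even element $w\in\Mat_r(E)$.

Let $\theta$ be an odd variable of degree $-1$. Denote by $L_r(B)$ the relative Chevalley--Eilenberg cochain complex of $(\gl_r(B[\theta]),\gl_r)$, taken weight by weight. It consists of the invariant polynomials in $Y$, an even element $\phi\in\Mat_r(\bar B)$, and an odd element $c\in\Mat_r(\bar B)$. Its differential is determined by
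\begin{equation}\label{ce}
dc=-c^2,\qquad d(Y+\phi)=-[c,Y+\phi],
\end{equation}
where $d$ includes the differential of $B$. The coordinates of $Y$ and $\phi$ have $x$-degree $1$, and those of $c$ have $x$-degree $0$. Since $dY=0$, the differential is $Z$-linear. We define, weight by weight,
$$\cD_r(B)=\Hom_Z(L_r(B),Z)=\DD_r(\bar B\oplus\bar B[1]).$$
Filter $\cD_r(B)$ by $m$. The associated graded differential is induced by the linear part of \eqref{ce}, which consists of $d_B$ and $\operatorname{ad}Y$. In particular, $\cD_r$ preserves quasi-isomorphisms.

\section{Syzygies of matrix invariants}\label{syz}

In this section $R$ is any DG algebra as in Section~\ref{traces}.

\subsection{The rank filtration}
Put $T^0=T$ and $T^\ell=\ker(\pi_{\ell-1}|_T)$ for $\ell\ge1$. These ideals decrease with $\ell$. To describe them we need a result of Kato.

Let $\cH=\C[x_1,\dots,x_d]\rtimes\fS_d$. For a partition $\lambda$ of $d$ with $\ell(\lambda)$ parts, let $\se_\lambda\in\C\fS_d$ be a primitive idempotent for the Specht module $S^\lambda$, where $S^{(d)}$ is trivial. Fix a total order refining dominance, and let $\cH_\lambda$ be the quotient of $\cH$ by the ideal generated by all $\se_\mu$ with $\mu<\lambda$.

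\begin{theorem}[Kato \cite{K1,K2}; see also \cite{FKM}]\label{kato}
The algebra $A_\lambda=\se_\lambda\cH_\lambda\se_\lambda$ is a polynomial algebra in $\ell(\lambda)$ variables. Both $\cH_\lambda\se_\lambda$ and $\se_\lambda\cH_\lambda$ are free $A_\lambda$-modules of rank $r_\lambda=d!/\prod_i\lambda_i!$.
\end{theorem}

These are the standard modules of the affine quasi-hereditary algebra $\cH$, and $r_\lambda$ is the total Betti number of the corresponding Springer fibre.

\begin{lemma}\label{rank}
The ideal $T^\ell$ is generated by the values of $e_\ell(w)$, $w\in I$.
\end{lemma}

\begin{proof}
Let $n=\ell-1\ge0$. The part of $T$ with $d$ letters from $V$ is $(\cH\otimes V^{\otimes d})_{\fS_d}$. On this part, $\pi_n$ is induced by the representation
$$\rho:\cH\to\C[\gl_n]\otimes\End\bigl((\C^n)^{\otimes d}\bigr)$$
in which $x_i$ acts by $X$ on the $i$-th factor. We claim that $\ker\rho$ is generated by the antisymmetrizer of $\fS_{n+1}$, or equivalently by the $\se_\mu$ with $\ell(\mu)>n$. (If $d\le n$, this means $\ker\rho=0$.) Closing up a diagram that contains this antisymmetrizer gives a value of $e_{n+1}(w)$, with $w\in I$, times a product of traces in $T$. So the claim implies the lemma.

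The stated idempotents lie in $\ker\rho$. Choose the total order so that partitions with more than $n$ parts come first. It then suffices to show that, for $\ell(\lambda)\le n$, the ideal $\cH_\lambda\se_\lambda\cH_\lambda$ acts faithfully on a module killed by $\ker\rho$.

Take $X=\operatorname{diag}(y_1,\dots,y_n)$ over $K=\C(y_1,\dots,y_n)$, and let $M_\lambda$ be the $\lambda$-weight space of $(K^n)^{\otimes d}$. It has dimension $r_\lambda$. It is absolutely irreducible, since $\C[x_1,\dots,x_d]$ acts by distinct characters that $\fS_d$ permutes transitively. By Young's rule, $M_\lambda$ is an $\cH_\lambda$-module and $\se_\lambda M_\lambda$ is a line. The action on this line is a homomorphism $A_\lambda\to K$ whose image contains $\sum_i\lambda_iy_i^m$ for all $m$. The image therefore has transcendence degree $\ell(\lambda)$, so the homomorphism is injective. The multiplication map
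$$K\otimes_{A_\lambda}(\cH_\lambda\se_\lambda\otimes_{A_\lambda}\se_\lambda\cH_\lambda)\to\End_K(M_\lambda)$$
is onto, because its image is a nonzero ideal. Both sides have dimension $r_\lambda^2$, so it is bijective. By freeness, $\cH_\lambda\se_\lambda\otimes_{A_\lambda}\se_\lambda\cH_\lambda$ embeds in $\End_K(M_\lambda)$. This embedding factors through the surjection onto $\cH_\lambda\se_\lambda\cH_\lambda$, which proves faithfulness.
\end{proof}

\begin{corollary}\label{ideal}
The ideal $T^\ell$ lies in weights $\ge\ell$. The space $J_\ell=\pi_\ell(T^\ell)\cong T^\ell/T^{\ell+1}$ is the ideal of $C_\ell$ generated by the values of $\det(w)$, $w\in I$.
\end{corollary}

\begin{proof}
By Lemma~\ref{rank}, these values span $J_\ell$ over $T$. The algebra $C_\ell$ is generated by $\pi_\ell(T)$ and the coefficients of $p_\ell$, and $p_\ell(s)\det(w)=\det((s-x)w)$.
\end{proof}

In particular, any identity in $T$ can be checked on matrices of large size.

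\subsection{The residue complex}
Let $\cK_r$ be the span of the homogeneous elements of $T[[s_1^{-1},\dots,s_r^{-1}]][s_1,\dots,s_r]$. Define $\cG_r\subset\cK_r$ to be the space of series $\Phi$ that are antisymmetric in $s_1,\dots,s_r$ and satisfy
\begin{equation}\label{poles}
p_\ell(s_1)\cdots p_\ell(s_r)\,\pi_\ell(\Phi)\in C_\ell[s_1,\dots,s_r]\qquad\text{for all }\ell\ge0 .
\end{equation}
This is a subcomplex and a $T\otimes Z$-submodule of $\cK_r$, and $\cG_0=T$. By \eqref{poles}, the coefficient of any power of $s_r$ in $\Phi\in\cG_r$ belongs to $\cG_{r-1}$.

Now fix $n$, and put
$$p(s)=s^n-e_1s^{n-1}+e_2s^{n-2}-\cdots\in P((s^{-1})),$$
so that $\pi_n(p)=p_n$. Write $\Res_s$ for the coefficient of $s^{-1}$, and define
$$\partial:P\otimes\cG_r\to P\otimes\cG_{r-1},\qquad \partial\Phi=\Res_{s_r}\,p(s_r)\Phi .$$
This is a finite sum, since the exponents of $s_r$ in $\Phi$ are bounded above. The map $\partial$ is $C$-linear, commutes with $d$, and raises the $x$-degree by $n+1$. Antisymmetry gives $\partial^2=0$, and \eqref{poles} gives $\pi_n\partial=0$.

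Filter $\cG_r$ by the series whose coefficients lie in $T^\ell$. The filtration is finite in each weight. Put
$$q(x)=\prod_{a=1}^r(s_a-x),\qquad \Delta=\prod_{a<b}(s_a-s_b),$$
and expand $q(x)^{-1}$ in negative powers of the $s_a$.

\begin{lemma}\label{gr}
Multiplication of $\pi_\ell(\Phi)$ by $\prod_ap_\ell(s_a)$ identifies $\gr^\ell\cG_r$ with the space $J_\ell\otimes\bigwedge^r\C[s]$ of antisymmetric polynomials with coefficients in $J_\ell$. The module $\cG_r$ is spanned over $T\otimes Z$ by the values of $\Delta\, e_\ell(q(x)^{-1}w)$, where $w\in I$ and $\ell\ge0$.
\end{lemma}

\begin{proof}
The map on $\gr^\ell\cG_r$ is injective. Its image consists of polynomials by \eqref{poles}, and their coefficients lie in $J_\ell$ because $J_\ell$ is an ideal.

For matrices of any size $m$ we have $\det q(X)=\prod_ap_m(s_a)$ and
$$\det q(X)\cdot\det\bigl(1+t\,q(X)^{-1}w\bigr)=\det\bigl(q(X)+tw\bigr).$$
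Hence $\Delta\,e_\ell(q(x)^{-1}w)$ lies in $\cG_r$. Its coefficients lie in $T^\ell$, and its image in $J_\ell\otimes\bigwedge^r\C[s]$ is $\Delta\det(w)$. These images span over $T\otimes Z$, which proves both statements.
\end{proof}

\begin{corollary}\label{bound}
In weight $D$, the complex $\cG_r$ lies in $x$-degrees $\ge\binom r2-rD$.
\end{corollary}

\begin{proof}
Only $\ell\le D$ contributes, and $\gr^\ell\cG_r$ lies in $x$-degrees $\ge\binom r2-r\ell$.
\end{proof}

\subsection{Exactness}

\begin{theorem}\label{resol}
For every $n\ge0$, the following sequence is exact:
$$\cdots\xrightarrow{\ \partial\ }P\otimes\cG_2\xrightarrow{\ \partial\ }P\otimes\cG_1\xrightarrow{\ \partial\ }C\xrightarrow{\ \pi_n\ }C_n\to0 .$$
\end{theorem}

\begin{proof}
Let $Z_\ell\subset C_\ell$ be generated by the coefficients of $p_\ell$. Define $g_j\in P\otimes Z_\ell$ by
$$p(s)/p_\ell(s)=\sum_{j\ge0}(-1)^jg_j\,s^{n-\ell-j},$$
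and put $g_j=0$ for $j<0$. Then $g_0=1$ and $P\otimes Z_\ell=Z_\ell[g_1,g_2,\dots]$. Hence $P\otimes J_\ell=J_\ell[g_1,g_2,\dots]$.

By Lemma~\ref{gr}, the complex $\gr^\ell(P\otimes\cG_\bullet)$ is the Koszul complex of this module for the sequence
$$\Res_s\, s^m\,p(s)/p_\ell(s)=\pm g_{n-\ell+1+m},\qquad m\ge0 .$$
If $\ell>n$, the sequence contains $\pm1$, so the Koszul complex is acyclic. If $\ell\le n$, it is a sequence of polynomial variables, so the only homology is $J_\ell[g_1,\dots,g_{n-\ell}]$, at $r=0$. Therefore $P\otimes\cG_\bullet$ is exact for $r>0$, and its homology at $r=0$ is filtered with quotients $J_\ell[g_1,\dots,g_{n-\ell}]$, $0\le\ell\le n$.

This homology maps onto $C_n$. To prove injectivity, take a nonzero class, with leading term in $J_\ell[g_1,\dots,g_{n-\ell}]$, and represent it in $P\otimes T^\ell$. Evaluate it on direct sums of an arbitrary representation of size $\ell$ and a representation of size $n-\ell$ on which $V$ acts by zero. Then $T$ is evaluated by $\pi_\ell$, and the $g_j$ become the coefficients of the characteristic polynomial of the second block. The result is the leading term itself, which is nonzero.
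\end{proof}

\section{Duality theorem}\label{dual}

\subsection{The determinant}
For an even element $w\in\Mat_r(I)$, put
$$\Theta(Y,w)=\det\bigl(1+(Y-x)^{-1}w\bigr).$$
Here $(Y-x)^{-1}$ is the adjugate matrix multiplied by $q(x)^{-1}$. The part of $\Theta$ of degree $m$ in $w$, with $w$ confined to a finite-dimensional subspace, is thus a finite sum of invariant polynomials in $(Y,w)$ multiplied by symmetric series in $\cK_r$. On matrices of size $\ell$,
\begin{equation}\label{detl}
p_\ell(s_1)\cdots p_\ell(s_r)\,\pi_\ell\Theta(Y,w)=\det(Y\otimes1-1\otimes X+w),
\end{equation}
which is a polynomial. So we obtain a $T\otimes Z$-linear map
$$\Theta_I:T\otimes\DD_r(I)\to\cG_r,\qquad h\otimes\sigma\mapsto h\,\Delta\,\sigma(\Theta).$$
It commutes with the differentials induced by $d$ on $T$ and $I$. Let $\Theta_W$ be its restriction to $T\otimes\DD_r(W)$, and let $F_m\subset\cG_r$ be the image of $T\otimes\DD_r^{\le m}(W)$.

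Define an equivariant $\cO$-linear projection
$$\nu:M_I\to M_W,\qquad \nu(x^iwx^j)=Y^iwY^j\quad(w\in M_W).$$
Its kernel is the subcomplex $(Y-x)M_I+M_I(Y-x)$, so $\nu$ induces a differential on $M_W$.

\begin{lemma}\label{normal}
The map $\Theta_I$ sends $T\otimes\DD^m_r(I)$ into $F_m$. Modulo $F_{m-1}$, it agrees there with $\Theta_W\circ(1\otimes\DD(\bL^m\nu))$.
\end{lemma}

\begin{proof}
Put $y=Y-x$. Division by $y$ on the left and on the right gives equivariant $\cO$-linear maps $\alpha,\beta:M_I\to M_I$, preserving weight, such that $w=\nu(w)+y\,\alpha(w)+\beta(w)\,y$. Then
$$(1-\beta(w))\,(y+w)\,(1-\alpha(w))=y+\nu(w)+w',$$
where $w'$ has order at least $2$ in $w$. Apply the same step to the error $w'$, and continue. An error of order $k$ has weight at least $k$, so the process converges. We obtain
$$y+w=u\,(y+w_0)\,u',\qquad u,u'\in1+M_I,\quad w_0\in M_W,$$
where $u,u',w_0$ are equivariant polynomial functions of $(Y,w)$ in each weight. Moreover $u,u'=1+O(w)$ and $w_0=\nu(w)+O(w^2)$. By \eqref{detl},
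$$\Theta(Y,w)=\det(u)\det(u')\,\Theta(Y,w_0),$$
and $\det(u)\det(u')=1+O(w)$ has coefficients in $T$. Now compare terms of degree $m$ in $w$. The right side contributes the degree $m$ part of $\Theta(Y,\nu w)$. Every other contribution is the pullback of a part of $\Theta|_{M_W}$ of degree $m'<m$ along an equivariant $\cO$-linear map $\bL^mM_I\to T\otimes\bL^{m'}M_W$.
\end{proof}

\begin{proposition}\label{free}
The map $\Theta_W:T\otimes\DD_r(W)\to\cG_r$ is bijective. Each $F_m$ is a subcomplex, and $F_m/F_{m-1}\cong T\otimes\DD(\bL^mM_W)$ as complexes.
\end{proposition}

\begin{proof}
The case $r=0$ is trivial, so let $r\ge1$.

\emph{Surjectivity.} Take $Y$ to be the companion matrix over $Z$ with eigenvalues $s_1,\dots,s_r$. A corner entry of $(Y-x)^{-1}$ equals $\pm q(x)^{-1}$. So there is a signed matrix unit $E$ such that
$$\Theta(Y,Ew)=\det\bigl(1+q(x)^{-1}w\bigr),\qquad w\in I .$$
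Evaluation of polarized invariants at such points is $Z$-linear, so it defines elements of $\DD_r(I)$. Thus the generators of Lemma~\ref{gr} lie in the image of $\Theta_I$. By Lemma~\ref{normal}, they lie in the image of $\Theta_W$.

\emph{Injectivity.} The source is free over $Z$, so we may extend scalars to $K=\C(s_1,\dots,s_r)$ and take $Y$ diagonal. Then $\DD_r(W)$ becomes the torus-invariant part of $\bL(\Mat_r(W))\otimes K$. The part of the map with $d$ letters from $V$ is obtained from an $\fS_d$-equivariant map by applying $(-\otimes V^{\otimes d})_{\fS_d}$. It is therefore enough to treat the part that is multilinear in $d$ even letters.

In that part, a basis element of the source consists of a product of cyclic words and a set of labelled words $E_{ab}\otimes w$, $w\in W$. Each index occurs equally often as a left and as a right label. The image is, up to the factor $\Delta$, the same product of cyclic words times a signed sum. This sum runs over all ways of joining the labelled words into cycles, matching adjacent labels and inserting $(s_a-x)^{-1}$ at each joint labelled $a$. There is at least one such way.

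The functions $x^j$ $(j\ge0)$ and $(s_a-x)^{-1}$ are linearly independent over $K$. Hence so are the products of cyclic words in which each gap between consecutive letters of $V$ is filled by one of them. Cutting such a product at its poles recovers both the basis element and the way of joining. Distinct basis elements thus have images with disjoint nonempty supports, and the map is injective.

Finally, by Lemma~\ref{normal}, $F_m$ is the image of the complex $T\otimes\DD_r^{\le m}(I)$, and the induced chain map onto $F_m/F_{m-1}$ is $1\otimes\DD(\bL^m\nu)$. This proves the last assertion.
\end{proof}

\subsubsection{Remark}
By Proposition~\ref{free}, the sequence of Theorem~\ref{resol} is a free resolution of $C_n$ over $C$, with $r$-th term $C\otimes\DD_r(W)$. It is not minimal in general. For $V=0$, it is the Koszul complex of $e_{n+1},e_{n+2},\dots$.

\subsection{Main theorem}
Let $B$ be a minimal free graded DG algebra, and let $R$ be the resolution of $B[x]$ from Section~\ref{Bx}. With $Y,\phi,c$ as in Section~\ref{dualcx}, put
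$$f=Y+\phi-x-\psi(c),\qquad \Theta_B=\Theta(Y,\phi-\psi(c)).$$

\begin{proposition}\label{qis}
The map $T\otimes\cD_r(B)\to\cG_r$, $h\otimes\sigma\mapsto h\,\Delta\,\sigma(\Theta_B)$, is a $Z$-linear quasi-isomorphism. It raises the $x$-degree by $\binom r2$.
\end{proposition}

\begin{proof}
By \eqref{psi} and \eqref{ce},
$$d\psi(c)=[x,c]+\psi(c^2)=-[c,\,x+\psi(c)].$$
Hence $df=-[c,f]$. On matrices of any size, $\det f$ is therefore a cycle, and so is $\det(Y\otimes1-1\otimes X)$. By \eqref{detl}, $\Theta_B$ is a cycle, so our map is a chain map. The statement about degrees holds because $f$ is homogeneous of $x$-degree $1$.

By Lemma~\ref{normal}, the map respects the filtrations by $m$, which are finite in each weight. On associated graded complexes it is $1\otimes\DD(\bL^mj)$, where
$$j:M_{\bar B\oplus\bar B[1]}\to M_W,\qquad j(\phi,c)=\nu(\phi-\psi(c)).$$

To study $j$, let $I'=\C[x]\otimes(\bar B\oplus\bar B[1])\otimes\C[x]$ be the Koszul resolution of $\bar B[x]$ as a $\C[x]$-bimodule. By \eqref{psi}, the formula $(b,b')\mapsto b-\psi(b')$ defines a chain map $I'\to I$ over $\bar B[x]$. Both $I'$ and $I$ are complexes of free bimodules, bounded in each weight, and quasi-isomorphic to $\bar B[x]$. So $I'\to I$ is a homotopy equivalence of bimodules. The map $j$ is obtained from it by passing to matrices and replacing left and right multiplication by $x$ with left and right multiplication by $Y$. This turns the Koszul differential into the linear part of \eqref{ce}. Thus $j$ is an equivariant $\cO$-linear homotopy equivalence. In characteristic zero the same is true of $\bL^mj$, and the additive functor $\DD$ preserves homotopy equivalences.
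\end{proof}

\begin{theorem}\label{main}
Let $B$ be a graded DG algebra and $n\ge0$. There is a spectral sequence of modules over $\bL[\rHC_\bullet(B[x])]$,
$$E^1_{r,\bullet}=\bL[\rHC_\bullet(B[x])]\otimes\Ho_\bullet[\cD_r(B)]\ \Longrightarrow\ \Ho_{r+\bullet}(B[x],n)^{\GL},\qquad r\ge0,$$
in which the $x$-degree of the $r$-th column is raised by $rn+\binom{r+1}2$. It has the following properties.
\begin{enumerate}
\item[$(a)$] In weight $D$, the $r$-th column vanishes in $x$-degrees less than $r(n+1-D)+\binom r2$. In particular, only finitely many columns occur in each weight and $x$-degree.
\item[$(b)$] The edge map from the column $r=0$ is $\bL\Tr_n(B[x])$. It is onto in a given weight and $x$-degree if and only if $E^\infty_{r,\bullet}$ vanishes there for all $r\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Replace $B$ by its minimal resolution. Raise the $x$-degree of $P\otimes\cG_r$ by $r(n+1)$, so that $\partial$ preserves it. By Corollary~\ref{bound}, the double complex $(P\otimes\cG_\bullet,\partial,d)$ satisfies the bound in $(a)$. By Theorem~\ref{resol}, $\pi_n$ is a quasi-isomorphism from its total complex to $C_n$. Take the spectral sequence that computes $d$-homology first. Proposition~\ref{qis} identifies its first page, and the total shift is $r(n+1)+\binom r2=rn+\binom{r+1}2$. The column $r=0$ is $\Ho_\bullet(C)$, and it maps to $\Ho_\bullet(C_n)$ by $\pi_n$.
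\end{proof}

The part of $C_n$ of $x$-degree zero computes $\Ho_\bullet(B,n)^{\GL}$. Theorem~\ref{main} therefore also applies to the representation homology of $B$ itself.

\subsection{Euler characteristics}
Let $t$ record the weight and $z$ the $x$-degree. Let $\chi_n(t,z)$, $\chi_\infty(t,z)$ and $\hat\chi_r(t,z)$ be the Euler characteristics of $C_n$, $C$ and $L_r(B)$, with the weights of $L_r(B)$ counted positively. The coefficient of each power of $t$ in $\hat\chi_r$ is a rational function of $z$.

\begin{corollary}\label{euler}
With $\hat\chi_r(t,z^{-1})$ re-expanded in increasing powers of $z$,
$$\chi_n(t,z)=\chi_\infty(t,z)\sum_{r\ge0}z^{rn}\,\hat\chi_r(t,z^{-1}).$$
\end{corollary}

\begin{proof}
Put $(z)_r=\prod_{i=1}^r(1-z^i)$. Since $L_r(B)$ is free over $Z$, we have $\hat\chi_r=F(t,z)/(z)_r$, where $F$ counts free generators. The Euler characteristic of $\cD_r(B)$ is then $F(t,z^{-1})/(z)_r$. Now use Theorem~\ref{main} and the identity $1/(z^{-1})_r=(-1)^rz^{r(r+1)/2}/(z)_r$.
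\end{proof}

The same proof respects any additional grading on $B$. If $B$ has two even and two odd polynomial generators, then both $\chi_n$ and $\hat\chi_r$ specialize to superconformal indices of $\mathcal N=4$ Yang--Mills theory, and Corollary~\ref{euler} is the expansion of \cite{GL,Im}.

\section{The first obstruction}\label{obs}

Let $\fv$ be a finite-dimensional, non-negatively graded vector space of weight $1$. Put $B=\bL(\fv)$ and $A=B[x]$. Let $B_0\to B$ be the minimal resolution, which is the cobar construction of the cocommutative coalgebra $\bL^c(\fv[1])$. Let $R$ be the resolution of $A$ built from $B_0$. The differential of each generator of $R$ is a linear combination of commutators of generators. Hence the abelianization $R_\ab$ has zero differential. Restriction to diagonal matrices of size $\ell$ gives a DG algebra map $C\to R_\ab^{\otimes\ell}$.

\subsection{Reversal of words}
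Let $\iota$ be the graded anti-automorphism of $R$ that fixes the generators. It anticommutes with $d$ and commutes with $\psi$. It induces an automorphism of $C$, which corresponds to transposition on each $C_\ell$. So $\iota$ acts on $\cG_r$ and commutes with $\partial$.

\begin{lemma}\label{pure}
The involution $\iota$ acts trivially on $\Ho_\bullet(C)$. The map $\Ho_\bullet(T)\to R_\ab^{\otimes\ell}$ is injective in weights $\le\ell$.
\end{lemma}

\begin{proof}
Write $\natural$ for the quotient by commutators, and let $\Omega^1_R$ be the bimodule of noncommutative $1$-forms. The universal derivation gives a chain map $\bar R_\natural\to\Omega^1_{R,\natural}$. It is split injective: contraction with the Euler derivation for the total polynomial degree is a chain map in the other direction, and the composite is multiplication by that degree. Since $\Omega^1_R$ is a semi-free bimodule, the map $\Omega^1_{R,\natural}\to\Omega^1_R\otimes_{R^e}A$ is a quasi-isomorphism. The resulting derivation $R\to\Omega^1_R\otimes_{R^e}A$ takes values in a symmetric bimodule, so it factors through $R_\ab$. Therefore $\Ho_\bullet(\bar R_\natural)\to R_\ab$ is injective.

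Since $\iota$ is trivial on $R_\ab$, the first assertion follows. For the second, an element of $\Ho_\bullet(T)$ of weight $\le\ell$ is a polynomial of degree $m\le\ell$ in single traces of positive weight. Its top part is detected by the component of its image that has positive weight in exactly the first $m$ tensor factors.
\end{proof}

\subsection{The range of surjectivity}

\begin{lemma}\label{order}
A nonzero class of weight $D$ in $\Ho_\bullet(\cG_1)$ has nonzero image in $\Ho_\bullet(T)((s^{-1}))$. The largest exponent of $s$ in this image is at least $-D$.
\end{lemma}

\begin{proof}
Let $B'=(B_0)_\ab$. The derivation $\psi$ induces the de Rham differential $B'\to R_\ab$. Thus $U=\bar B'\oplus\psi\bar B'$ is a subspace of $R_\ab$ that does not involve $x$, and $\cD_1(B')=\C[s]\otimes\bL(U)$ has zero differential. The map $\Ho_\bullet[\cD_1(B_0)]\to\cD_1(B')$ is injective, because the quasi-isomorphism $B_0\to B$ factors through $B'$.

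On diagonal matrices of size $\ell$, the series $\Theta_{B_0}$ becomes $\prod_{i=1}^\ell\bigl(1+w^{(i)}/(s-x_i)\bigr)$, where $w=\phi-\psi(c)\in U$ and $(i)$ indicates the tensor factor. By Proposition~\ref{qis}, the first assertion follows if, for $\ell\ge2D$, the $\Ho_\bullet(T)[s]$-linear map
$$\Ho_\bullet(T)[s]\otimes\bL(U)\to R_\ab^{\otimes\ell}((s^{-1})),\qquad u_1\cdots u_m\mapsto\sum_{i_1,\dots,i_m\ \mathrm{distinct}}\ \prod_{k}\frac{u_k^{(i_k)}}{s-x_{i_k}},$$
is injective in weight $D$. Take a nonzero element $\sum_\alpha h_\alpha(s)u^\alpha$, expanded in a monomial basis of $\bL(U)$, and let $m$ be the largest length of a monomial that occurs. Multiply its image by $\prod_{i\le m}(s-x_i)$ and set $x_1=\dots=x_m=s$. Only monomials of length $m$ remain, each symmetrized over the first $m$ factors. Now take the component of smallest weight in those factors. In this component, each $h_\alpha$ is evaluated only on the other $\ell-m\ge D$ factors. The result is nonzero by Lemma~\ref{pure}.

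For the second assertion, restrict to diagonal matrices of size $D$. By Lemma~\ref{pure}, this does not change the largest exponent. By \eqref{poles}, the restricted series becomes a nonzero polynomial after multiplication by a monic polynomial of degree $D$.
\end{proof}

\begin{theorem}\label{onto}
For $A=\bL(\fv)[x]$, the map $\bL\Tr_n(A)$ is surjective in weight $D$ and $x$-degree $N$ whenever $N+2D\le2n+1$.
\end{theorem}

\begin{proof}
Since $N\ge0$, we have $D\le n$. By Theorem~\ref{main}$(a)$, the columns $r\ge2$ vanish in this weight and degree. It remains to show that $\partial$ is injective on $P\otimes\Ho_\bullet(\cG_1)$ there.

Let $\Psi$ be a nonzero class. Its unshifted $x$-degree is $N-n-1$. By Corollary~\ref{bound}, its factors in $P$ have degree at most $N-n-1+D<n+1-D$. So $\Psi$ involves no $e_j$ with $j\ge n+1-D$. Write the image of $\Psi$ in $(P\otimes\Ho_\bullet(T))((s^{-1}))$ as $\sum_{i\le m}\Psi_is^i$, with $\Psi_m\neq0$. Lemma~\ref{order} gives $m\ge-D$. We have
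$$\partial\Psi=\sum_{j=0}^{n+1+m}(-1)^je_j\,\Psi_{j-n-1}.$$
The variable $e_{n+1+m}$ occurs only in the last term, and its coefficient is $\pm\Psi_m$. Hence $\partial\Psi\ne0$.
\end{proof}

\subsection{Failure of surjectivity}
We use the following result. The class was found in \cite{CL1} and written explicitly in \cite{CKLP}; the form quoted here is the class $O_0$ of \cite{CKLLP}.

\begin{theorem}[\cite{CL1,CKLP,CKLLP}]\label{bh}
For odd variables $\theta_1,\theta_2,\theta_3$, the relative cohomology of $(\sll_2[\theta_1,\theta_2,\theta_3],\sll_2)$ contains a nonzero $\mathrm{SL}_3$-invariant class of multidegree $(4,4,4)$, represented by a $7$-cochain.
\end{theorem}

The duality converts this single class of rank two into an obstruction in every large rank.

\begin{theorem}\label{notonto}
Suppose that $\dim\fv_{\rm ev}\ge4$ or $\dim\fv_{\rm odd}\ge2$, and let $n\ge16$. Then $\bL\Tr_n(A)$ is not surjective in weight $8$ and $x$-degree $2n-3$. A class outside its image is represented by an invariant of degree $2n+1$ in the matrix entries. If $\fv$ lies in homological degree $0$, this class belongs to $\Ho_4(A,n)^{\GL}$.
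\end{theorem}

\begin{proof}
We construct a class in the column $r=2$ and show that it survives.

\emph{Step 1: an involution on the dual complex.} Transposition of matrices, combined with $\iota$ on $B_0$, defines a $Z$-linear involution of $L_r(B_0)$. We denote it by $\iota$ as well. By \eqref{ce}, it anticommutes with the differential. The matrix $f$ is fixed by the simultaneous action on $R$ and $L_r(B_0)$, followed by transposition, so $\Theta_{B_0}$ is invariant. Hence the map of Proposition~\ref{qis} commutes with $\iota$. The quasi-isomorphism $\cD_r(B_0)\to\cD_r(B)$ also commutes with $\iota$, where $\iota$ acts on the target by transposition alone.

Let $r=2$. Since $B$ is commutative, $L_2(B)=L_1(B)\otimes L'$, where $L'$ is the relative complex of $\sll_2(B[\theta])$. The factor $L_1(B)$ has zero differential. The complex $L'$ is free over $\C[\delta]$, where $\delta=(s_1-s_2)^2$. Transposition on $\sll_2$ is conjugate to $-1$, so $\iota$ acts on $k$-cochains of $L'$ by $(-1)^k$.

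\emph{Step 2: a torsion class.} Odd cochains of $L'$ vanish on diagonal matrices, because the Weyl group acts there by $-1$. On the other hand, restriction to diagonal matrices is injective on $\Ho_\bullet(L')[\delta^{-1}]$. To see this, extend scalars to $\C[\delta^{\pm1/2}]$, take $Y$ diagonal, and filter by the degree in $(\phi,c)$. The linear part $\operatorname{ad}Y$ of the differential pairs the off-diagonal coordinates of $\phi$ bijectively with those of $c$. So restriction becomes a quasi-isomorphism. It follows that the cohomology of $L'$ represented by odd cochains is $\delta$-torsion. Being finitely generated in each weight, it is finite-dimensional in each weight.

The part of $L'$ of weight $8$ is a polynomial functor of the graded space $\fv^*$. For $\fv$ odd of dimension $2$, Theorem~\ref{bh} gives a nonzero $\mathrm{SL}(\fv)$-invariant class $O$ of weight $8$ and $x$-degree $4$. So the cohomology contains the Schur functor of the partition $(2,2,2,2)$. This functor is nonzero exactly when $\dim\fv_{\rm ev}\ge4$ or $\dim\fv_{\rm odd}\ge2$. Hence such a class $O$ exists under our hypotheses. It is a $7$-cochain of $x$-degree $4$, so it has degree $3$ in $c$.

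By the universal coefficient theorem, $\Ext^1_{\C[\delta]}(\Ho_\bullet(L'),\C[\delta])$ embeds in $\Ho_\bullet[\cD_2(B)]$. For a finite-dimensional module, this $\Ext^1$ is the linear dual with $x$-degree lowered by $2$. So $O$ gives a nonzero $\delta$-torsion class $\sigma\in\Ho_\bullet[\cD_2(B)]$ of weight $8$ and $x$-degree $-6$. It is represented by a functional on even cochains of degree $2$ in $c$. In particular, $\iota\sigma=\sigma$.

\emph{Step 3: the class is a permanent cycle.} By Proposition~\ref{qis}, $\sigma$ gives a $d$-cycle $\gamma\in\cG_2$ with $\iota\gamma=\gamma$. Its class in $E^1_{2,\bullet}$ is nonzero and has $x$-degree $2n+3-6=2n-3$. Since $\sigma$ is torsion, $\delta^k\gamma=da$ for some $k$ and some $a\in\cG_2$. We may assume that $\iota a=-a$.

Expand $\delta^{-k}$ in powers of $s_1/s_2$. The exponents of $s_2$ in $\delta^{-k}a$ are bounded above. Each coefficient is a finite $\C[s_1]$-linear combination of coefficients of $a$, so it lies in $\cG_1$. We may therefore define
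$$\gamma_1=\Res_{s_2}\,p(s_2)\,\delta^{-k}a\ \in\ P\otimes\cG_1 .$$
Then $d\gamma_1=\partial\gamma$ and $\iota\gamma_1=-\gamma_1$. The element $\partial\gamma_1\in C$ is a $d$-cycle, since $d\partial\gamma_1=\partial^2\gamma=0$, and $\iota$ acts on it by $-1$. By Lemma~\ref{pure}, $\partial\gamma_1=d\gamma_0$ for some $\gamma_0\in C$. With appropriate signs, $\gamma,\gamma_1,\gamma_0$ form a cycle of the total complex.

\emph{Step 4: the class is not hit.} By Theorem~\ref{main}$(a)$, the columns $r\ge3$ in weight $8$ lie in $x$-degrees at least $3(n-7)+3$. This exceeds $2n-3$ for $n\ge16$. So $\gamma$ is nonzero in $E^\infty_{2,\bullet}$. By Theorem~\ref{main}$(b)$, the class of $\pi_n(\gamma_0)$ is not in the image of $\bL\Tr_n(A)$.

Finally, call the homological degree minus the total degree of the elements of $\fv$ involved the \emph{reduced degree}. The class $\sigma$ has reduced degree $2$, so $\gamma_0$ has reduced degree $4$. A generator of $R$ of total polynomial degree $j$ has reduced degree $j-1$. As $\gamma_0$ has total polynomial degree $2n+5$, it has degree $2n+1$ in the generators.
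\end{proof}

There are no trace relations of degree $\le n$ \cite{P}. So under the hypotheses of Theorem~\ref{notonto}, the smallest total polynomial degree in which the derived Procesi theorem fails lies between $n+1$ and $2n+5$.

\subsubsection{Example}
Let $\fv$ have two even and two odd generators. Then $C_n$ is the relative Chevalley--Eilenberg complex of $\gl_n[z_1,z_2,\theta_1,\theta_2,\theta_3]$, where the $z_i$ are even \cite{BFPRW}. Its cohomology is the space of one-loop $\frac1{16}$-BPS states of $\mathcal N=4$ Yang--Mills theory with gauge group $U(n)$ \cite{CY}. The fortuitous states are those outside the image of \eqref{trace} \cite{CL2}.

Apply Theorem~\ref{notonto} to the odd part of $\fv$. The resulting class involves only $z_1,z_2$ and one $\theta_i$. It has $2n+1$ letters, $\theta_i$-degree $2n-3$ and $z$-degree $8$. So it consists of $2n-3$ scalars, four gauginos and four derivatives, and its energy is
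$$(2n-3)+4\cdot\tfrac32+4=2n+7 .$$
By Theorem~\ref{onto}, a fortuitous state whose other charges stay bounded must have $\theta_i$-degree at least $2n-O(1)$.

\subsubsection{Questions}
1. Theorems~\ref{onto} and \ref{notonto} determine the leading term $2n$ when the weight is bounded. We have not determined it when the weight may grow with $n$. Is the smallest total degree of an obstruction asymptotic to $2n$?

2. The bound $n\ge16$ comes from the rough estimate of Corollary~\ref{bound}. Does Theorem~\ref{notonto} hold for all $n\ge3$?

3. Theorem~\ref{notonto} does not cover $\C[x,y,z]$. The same proof would apply, for large $n$, to any nonzero class represented by an odd cochain in the relative cohomology of $\sll_2[y,z,\theta]$. What is the smallest weight of such a class, if one exists?

\end{document}
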